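\documentclass[onecolumn,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\textbf{What No Signalling Leaves Hidden is the Flow of Weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine what a hidden variable can add to the quantum predictions
if access to it does not permit signalling. For any pure state shared
between a von Neumann algebra and its commutant, the possible
predictions about events recorded on both sides are exactly those
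obtained by conditioning on one classical variable, a point of the
flow of weights. The characterization is stable under imperfect
recording. It follows that no signalling enforces the quantum
probabilities of recorded events in every state precisely for factors
of type III$_1$, the local algebras of quantum field theory. No
finite-dimensional entangled ancilla has this effect.
\end{abstract}

\section{Introduction}

In \cite{Bub}, Bub compares Bohm's theory to Lorentz's ether theory.
His premise is the Clifton-Bub-Halvorson (CBH) theorem \cite{CBH},
which picks out quantum theories from among $C^*$-algebraic theories
by three prohibitions, on signalling, broadcasting, and bit
commitment. His conclusion is that any hidden variable theory
respecting these prohibitions is condemned to predict only what
quantum mechanics predicts already.

There is a gap between premise and conclusion. The probabilities
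conditional on a hidden variable need not come from a state on a
$C^*$-algebra. They may be nonlinear, and they may depend on the
measurement context. For Bohm's theory, Bub bridges the gap with
Valentini's analysis of non-equilibrium distributions (see
\cite{Valentini}). For other theories he appeals to an analogy with
that case. The strongest general result obtained since is the
Colbeck-Renner theorem \cite{CR1,CR2}, which reaches a similar
conclusion from no signalling, together with assumptions about
auxiliary systems and their interactions. I want to ask what the first
CBH constraint accomplishes on its own, for a given pair of systems in
a given state. For events of which there is a distant record, the
question has a complete answer. The excess content that survives is
described by a classical dynamical system attached to the algebra of
observables, its flow of weights.

There are three further sections. In `Hidden vs Accessible Variables,'
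I formulate the question and review what is known about it. In `The
Characterization Theorem,' I state and prove the answer, for
arbitrary von Neumann algebras on a separable Hilbert space. In
`Excess Empirical Content,' I derive an exact formula for the best
no-signalling prediction of a recorded yes-no event, and show that
quantum field theory differs in this respect from the quantum
mechanics of finitely many degrees of freedom.

\section{Hidden vs Accessible Variables}

A theory may contain variables, like the exact Bohmian positions, that
would allow signalling if anyone knew their values. These do not
conflict with a prohibition on signalling so long as they stay hidden.
The variables that matter for prediction are those on which one could
condition, and so pick out a subensemble of the quantum ensemble. It
is these subensembles that must not allow signalling.

Let Alice's observables form a von Neumann algebra $\M$ on a separable
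Hilbert space, and let Bob's form the commutant $\M'$. They share a
unit vector $\psi$, which defines a state $\omega$ on $\M$. A
measurement is a finite list of projections summing to $1$, written
$X=(E_a)$ for Alice and $Y=(F_b)$ for Bob. Call a family of numbers
$q(a,b|X,Y)$, defined for all pairs of measurements, a
\emph{selection} if
\[
 0\le q(a,b|X,Y)\le\langle\psi,E_aF_b\psi\rangle ,
\]
and if $\sum_b q$ is independent of $Y$ and $\sum_a q$ is independent
of $X$. Here $q$ is the probability that a run belongs to the
subensemble and has outcomes $a,b$. The remainder,
$\langle\psi,E_aF_b\psi\rangle-q$, is again a selection. If the
quantum probabilities are an average $\int p_\lambda\,d\pi(\lambda)$
of no-signalling probabilities, with $\pi$ independent of the choice
of measurements, then the integral over any measurable set of values
of $\lambda$ is a selection.

An \emph{event} is a set of outcomes of a measurement. I use the same
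letter $E$ for an event and for the sum of its projections, and put
$E^\perp=1-E$. A selection gives marginal weights $f(E)$ to Alice's
events and $g(F)$ to Bob's. These may depend on the measurement to
which the event belongs. Whatever the measurements, the upper bound on
$q$ implies
\begin{equation}\label{basic}
 f(E)-g(F)\le\langle\psi,EF^\perp\psi\rangle,\qquad
 g(F)-f(E)\le\langle\psi,E^\perp F\psi\rangle .
\end{equation}
In particular $|f(E)-g(F)|\le\|(E-F)\psi\|^2$, the probability that
$E$ and $F$ disagree. Define the \emph{recording error} of $E$ by
\[
 \delta(E)=\inf\{\|(E-F)\psi\|^2: F\in\M'\text{ a projection}\},
\]
and call $E$ \emph{recorded} if $\delta(E)=0$. An outcome of a
measurement in a Schmidt basis is recorded. So is a pointer reading
that has been copied to Bob's system. The problem is to find all the
functions $f$ on recorded, or nearly recorded, events that come from
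selections.

For a finite-dimensional maximally entangled state, $f$ must be
proportional to $\omega$. This goes back to Barrett, Kent, and Pironio
\cite{BKP}, and rests on chained Bell inequalities \cite{BC}. To treat
other states, Colbeck and Renner \cite{CR2} adjoin the embezzling
states of van Dam and Hayden \cite{vDH}, of unbounded dimension, and
relate the hidden variables of the enlarged system to those of the
original. Leegwater \cite{Leegwater} has reconstructed the argument,
and Landsman \cite{Landsman} and Hermens \cite{Hermens} have examined
the additional assumptions it needs. (See \cite{DSG} for a recent
review.) Without such assumptions there are informative selections for
partially entangled pairs of qubits, as shown by the model of Ghirardi
and Romano \cite{GR} and by the decomposition of Portmann, Branciard,
and Gisin \cite{PBG}. In higher dimensions, Renner \emph{et al.}\
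\cite{Renner} give conditions for the existence and the non-existence
of selections of a special kind, the Bell-local ones.

Two developments in operator algebras are also close to the present
work. Van Luijk, Stottmeister, Werner, and Wilming \cite{vLSWW} showed
that the flow of weights governs embezzlement, and that in type
III$_1$ every state is embezzling. Together with the Colbeck-Renner
argument, this already suggests that type III$_1$ leaves no room for
better predictions. Marrakchi and de la Salle \cite{MdlS}, following
Connes and Vidick \cite{Vidick}, used the spectral projection
$e_\omega$ defined below to approximate nearly synchronous quantum
correlations by synchronous ones. What I add is an exact no-signalling
decomposition of the correlations of all measurements, in any pure
state, and a proof that on recorded events there are no others.

\section{The Characterization Theorem}

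I use the following standard facts \cite{Takesaki,Terp}. A von Neumann
algebra $\M$ is the fixed-point algebra of a one-parameter group
$\theta_t$ of automorphisms of a larger algebra $\widetilde\M$, its
\emph{core}. The core has a faithful normal semifinite trace $\tau$
with $\tau\circ\theta_t=e^{-t}\tau$. The centre $\Z$ of the core,
with the action of $\theta$, is the \emph{flow of weights}. One has
$\Z=\mathbb{C}$ exactly when $\M$ is a factor of type III$_1$.

The $\tau$-measurable operators form a $^*$-algebra. Those with
$\theta_t(x)=e^{-t/p}x$ form Haagerup's space $L^p(\M)$. A normal
positive functional $\varphi$ on $\M$ has a density
$h_\varphi\in L^1(\M)$, determined by
\begin{equation}\label{density}
 \varphi\Big(\int\theta_t(y)\,dt\Big)=\tau(h_\varphi y)
 \qquad(y\in\widetilde\M_+).
\end{equation}
There is a functional $\tr$ on $L^1(\M)$, with the cyclic property of
a trace, such that $\varphi(x)=\tr(h_\varphi x)$. The space $L^2(\M)$
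is a Hilbert space, on which left and right multiplication by $\M$ are
each other's commutants. This is the standard form of $\M$. I write
$\ind(\cdot)$ for spectral projections. If $\xi\in L^2(\M)$ is
positive, with support $s$, the elements of $s\M s$ commuting with
$\xi$ form a finite von Neumann algebra, the \emph{centralizer} of
$\xi$, on which $\tr(\xi^2\,\cdot\,)$ is a faithful normal trace. A
ratio of commuting positive elements of $L^2(\M)$ is
$\theta$-invariant, and so is affiliated with $\M$.

Put $e_\varphi=\ind(h_\varphi>1)$, so that
$\varphi(x)=\tau(e_\varphi x)$. For $z\in\Z$ and $x\in\M$ define
\[
 \varphi_z(x)=\tau(ze_\varphi x),\qquad
 \widehat\varphi(z)=\tau(ze_\varphi).
\]
Haagerup and St\o rmer \cite{HS} proved that, for normal positive
functionals $\varphi$ and $\varphi'$,
\begin{equation}\label{HS}
 \inf\{\|w\varphi w^*-\varphi'\|:w\in\M\text{ unitary}\}
 =\|\widehat\varphi-\widehat{\varphi'}\| .
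\end{equation}
If $\M$ is a factor with a trace $\Tr$, for example a matrix algebra,
and $\omega$ has density operator $\rho$, then
$\Z=L^\infty(0,\infty)$ and
\begin{equation}\label{layers}
 \omega_z(x)=\int_0^\infty z(r)\,\Tr\big(x\,\ind(\rho>r)\big)\,dr .
\end{equation}
Thus $\rho$ is sliced into horizontal layers, and $z$ says how much of
each layer to keep.

Let $\ell(\eps)=\eps\log(e/\eps)$ for $0<\eps\le1$, with $\ell(0)=0$
and $\ell(\eps)=1$ for $\eps>1$. This function is nondecreasing and
concave. The letter $C$ denotes absolute constants, not always the
same.

\begin{theorem}
Let $\M$ be a von Neumann algebra on a separable Hilbert space, and
$\psi$ a unit vector.

\noindent\textup{(a)} For every $z\in\Z$ with $0\le z\le1$ there is a
selection with $f(E)=\omega_z(E)$ for all of Alice's events.

\noindent\textup{(b)} For every selection there is a $z\in\Z$ with
$0\le z\le1$ such that, for all of Alice's events,
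\[
 |f(E)-\omega_z(E)|\le C\,\ell\big(\sqrt{\delta(E)}\big).
\]
In particular, $f(E)=\omega_z(E)$ for every recorded event.
\end{theorem}

\paragraph{Construction of the selections.}
I begin with (a). Write $h=h_\omega$ and $\xi=h^{1/2}$. The main point
is that, for a projection $E\in\M$ and any $G\in\M$ with $0\le G\le1$,
\begin{equation}\label{key}
 \omega_z(E)-\omega_z(G)\le\omega(E)-\tr(E\xi G\xi).
\end{equation}
I prove this by the Birman-Schwinger device for counting eigenvalues.

Identify $\Z$ with the continuous functions on its spectrum, and for
$r\ge0$ put $\Phi(r)=\int_0^r\theta_{\log t}(z)\,dt\in\Z$. Since
$0\le\Phi(r')-\Phi(r)\le r'-r$ for $r\le r'$, the function
$\Phi(x,r)$ is jointly continuous, and both $\Phi(x,r)$ and
$r-\Phi(x,r)$ are nondecreasing in $r$. Using the joint functional
calculus of $\Z$ and $h$, define $h_1=\Phi(\cdot,h)$ and $h_2=h-h_1$.
For $y\in\widetilde\M_+$,
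\[
 \omega_z\Big(\int\theta_t(y)\,dt\Big)
 =\int e^t\,\tau(\theta_t(ze_\omega)y)\,dt
 =\int_0^\infty\tau\big(\theta_{\log t}(z)\ind(h>t)y\big)\,dt
 =\tau(h_1y).
\]
For the last step, note that on $\ind(r\le h<r+\eps)$ both $h_1$ and
$\int_0^\infty\theta_{\log t}(z)\ind(h>t)\,dt$ are within $\eps$ of
$\Phi(r)$. By (\ref{density}), $h_1$ is the density of $\omega_z$, and
so $h_2$ is the density of $\omega-\omega_z$.

Define $\kappa\in\Z$, with $0\le\kappa\le1$, by the Borel function
\[
 \kappa(x)=\inf\{(1+\Phi(x,r))^{-1}:
 r\ge0\text{ rational},\ r-\Phi(x,r)\le1\}.
\]
By monotonicity and continuity, $(1+\Phi(x,r))^{-1}$ is at least
$\kappa(x)$ where $r-\Phi(x,r)\le1$, and at most $\kappa(x)$
elsewhere. With $W=(1+h_1)^{-1/2}$ this gives
$hW^2-1=(h_2-1)W^2\le\kappa(h_2-1)$. Therefore
\begin{equation}\label{compare}
 EhW^2E-1=E(hW^2-1)E-E^\perp\le\kappa\,(Eh_2E-1).
\end{equation}

For a self-adjoint measurable operator $A$, let
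$n(A)=\tau(\ind(A>0))$. This has three elementary properties.
(i) If $A\le A'$ then $n(A)\le n(A')$, because
$\ind(A>0)\wedge\ind(A'\le0)=0$.
(ii) For measurable $B$ we have $n(B^*AB)\le n(A)$, by (i) and because
the support of $B^*A_+B$ is equivalent to a subprojection of the
support of $A_+$.
(iii) By polar decomposition, $n(BB^*-1)=n(B^*B-1)$.
Now let $K=\xi E\xi-h_1\in L^1(\M)$. Since
$K-1=W^{-1}(W\xi E\xi W-1)W^{-1}$, these properties and
(\ref{compare}) give
\begin{align*}
 \tr(KG)\le\tr K_+=n(K-1)&\le n(W\xi E\xi W-1)\\
 &=n(EhW^2E-1)\le n(Eh_2E-1)=\tr(h_2E).
\end{align*}
This is (\ref{key}).

Let $s$ be the support of $\omega$. For a projection $F\in\M'$, the
functional $\langle\psi,\,\cdot\,F\psi\rangle$ on $\M$ lies between
$0$ and $\omega$. Its density is therefore $\xi G_F\xi$ for a unique
$G_F\in\M$ with $0\le G_F\le s$. The map $F\mapsto G_F$ is additive,
and $G_1=s$. Given measurements $X$ and $Y$, form a network with an
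edge of capacity $\omega_z(E_a)$ from a source to each $a$, an edge of
capacity $\langle\psi,E_aF_b\psi\rangle$ from $a$ to $b$, and an edge
of capacity $\omega_z(G_{F_b})$ from each $b$ to a sink. A cut that
leaves the events $E$ and $F$ on the source side has capacity
\[
 \omega_z(E^\perp)+\big[\omega(E)-\tr(E\xi G_F\xi)\big]+\omega_z(G_F)
 \ge\omega_z(1),
\]
by (\ref{key}). By the max-flow min-cut theorem, some flow saturates
all the edges at the source and at the sink. Take $q(a,b|X,Y)$ to be
its value on the edge from $a$ to $b$. This proves (a). The
normalization of $\psi$ was not used.

\paragraph{Chains.}
For (b) we may assume that $\psi$ is cyclic and separating. Indeed,
let $s\in\M$ and $s'\in\M'$ be the supports of the vector state. On
the range of $ss'$, the algebras $s\M s$ and $s'\M's'$ are each
other's commutants, and $\psi$ is cyclic and separating. A selection
restricts to these corners, if $s^\perp$ and $s'^\perp$ are adjoined
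as outcomes of probability zero, and the flow of weights of $s\M s$ is
$\Z s$. Suppose $E$ and $F$ disagree with probability $d$. That
probability is affine in $sEs=\int_0^1\ind(sEs>t)\,dt$, so some
projection $E_0\le s$ disagrees with $F$ with probability at most $d$.
Likewise $E_0$ disagrees with some $F_0\le s'$ with probability at
most $d$. By (\ref{basic}) and (a), both $f$ and $\omega_z$ change by
at most $2d$ when $E$ is replaced by $E_0$. So (b) for the corners
implies (b) in general.

From now on, then, $\psi=\xi\in L^2(\M)$, Bob acts by right
multiplication, and the joint probability of $E$ and $F$ is
$\|E\xi F\|^2=\tr(E\xi F\xi)$. By (\ref{basic}), a change of context
alters $f(E)$ by at most $2\delta(E)$. So I take $f(E)$ and $g(E)$ to
refer to the measurement $(E,E^\perp)$. The first lemma is a form of
the chained Bell inequality that tolerates imperfect correlations.

\begin{lemma}\label{chain}
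Consider a selection for a positive vector $\xi$, with $\|\xi\|\le2$,
in the standard form of any von Neumann algebra. If $E$ is a
projection and $u$ a unitary with $\|[E,\xi]\|\le\eps$ and
$\|[u,\xi]\|\le\eps$, then $|f(E)-f(uEu^*)|\le C\ell(\eps)$.
\end{lemma}

\begin{proof}
We may suppose $0<\eps\le1$. Choose an even $n$ with
$1/\eps\le n\le1/\eps+2$. Put $\sgn x=x/|x|$, with $\sgn0=1$. For a
phase $\zeta$ and $0\le j\le n$, set
\[
 x_j(\alpha)=1-\tfrac jn+\tfrac jn\zeta\alpha,\qquad
 w_j=\sgn x_j(u),\qquad E_j=w_jEw_j^* .
\]
Then $E_0=E$, $E_n=uEu^*$, and
\[
 \|E_j\xi-\xi E_{j+1}\|=\|[E,w_j^*\xi w_{j+1}]\|
 \le\eps+\|w_j\xi-\xi w_{j+1}\| .
\]
Give the $E_j$ alternately to Alice and to Bob. By (\ref{basic}),
\begin{equation}\label{sum}
 |f(E)-f(uEu^*)|\le2n\eps^2+2\sum_{j<n}\|w_j\xi-\xi w_{j+1}\|^2 .
\end{equation}
Let $\nu(d\alpha,d\beta)$ be the joint spectral measure, in the vector
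$\xi$, of left and right multiplication by $u$. The function
$D=|\alpha-\beta|+2/n$ satisfies $\int D^2d\nu\le C\eps^2$, and
\[
 \|w_j\xi-\xi w_{j+1}\|^2
 =\int|\sgn x_j(\alpha)-\sgn x_{j+1}(\beta)|^2d\nu
 \le4\int\min\Big(1,\frac{D^2}{|x_j(\alpha)|^2}\Big)d\nu .
\]
If $\zeta\alpha=e^{i\vartheta}$, then
$|x_j(\alpha)|\ge\max(|1-2j/n|,|\cos(\vartheta/2)|)$. With
$m_j=\max(|1-2j/n|,2/n)$, the last integrand is thus at most
$D^2/\max(m_j,|\cos(\vartheta/2)|)^2$, whose average over $\zeta$ is
at most $2D^2/m_j$. Since $\sum_j1/m_j\le Cn\log(en)$, averaging
(\ref{sum}) over $\zeta$ proves the lemma.
\end{proof}

\paragraph{Passing to an ultrapower.}
A state may have very few recorded events. To obtain more, fix a free
ultrafilter on $\mathbb{N}$ and form the Hilbert space ultrapower of
$L^2(\M)$. Bounded sequences in $\M$ act on it and form a
$C^*$-algebra $\N_0$. Let $\N$ be its strong closure. By a theorem of
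Raynaud \cite{Raynaud} (see \cite[Theorem 3.18]{AH}), the ultrapower
is the standard form $L^2(\N)$, with the adjoint operation and the
positive cone computed term by term. I identify operators and vectors
with constant sequences, and write $\omega$ also for the state of
$\xi$ on $\N$. Norms of differences of vector functionals are the same
on $\N$ as on $\M$, by Kaplansky's density theorem.

The given selection extends to $\N$. Let $(P_a)$ be a measurement in
$\N$, with integer labels. Approximate $\sum_a aP_a$ strongly by a
bounded net of self-adjoint $y_i\in\N_0$, and round the spectrum of
each term of $y_i$ to the nearest label. This gives measurements
$(P^i_a)$ that are sequences of measurements in $\M$. If $\chi_b$ is
continuous, supported in $(b-\frac12,b+\frac12)$, and equal to $1$ at
$b$, then $P^i_a\chi_b(y_i)=\delta_{ab}\chi_b(y_i)$ and
$\chi_b(y_i)\to P_b$ strongly. Hence $P^i_a\xi\to P_a\xi$. The
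ultrapower of a bounded set is closed, by the usual diagonal argument.
So there is a single sequence of measurements $(P_{a,n})$ in $\M$ such
that $(P_{a,n}\xi)_n$ represents $P_a\xi$ for each $a$. Choose one for
each measurement, using constant sequences for those in $\M$, and take
limits of $q$ along the ultrafilter. The result is a selection,
because the joint probability $\langle P_a\xi,(P'_b\xi)^*\rangle$
depends only on the vectors $P_a\xi$ and $P'_b\xi$.

Let $s$ now be the support of $\xi$ in $\N$, and $\Q\subseteq s\N s$
its centralizer. Projections in $\Q$ are recorded. On them, by
(\ref{basic}), $f=g$ independently of context, so $f$ is additive. It
is completely additive because $0\le f\le\omega$, and it is unitarily
invariant by Lemma~\ref{chain}. On central projections it has the form
$\omega(c\,\cdot\,)$ for some $c$ in the centre of $\Q$, with
$0\le c\le1$. Every projection of a finite von Neumann algebra is an
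orthogonal sum of projections each of which is one of finitely many
equivalent parts of a central projection \cite[Proposition 8.2.1]{KR}.
Consequently
\begin{equation}\label{trace}
 f(P)=\omega(cP)\qquad\text{for all projections }P\in\Q .
\end{equation}

I shall use a fact due to Kadison \cite{Kadison}: \emph{if $\A$ is
maximal abelian in a finite von Neumann algebra, every projection of
the algebra is unitarily equivalent to one in $\A$}.\footnote{Here is
a proof. Let $T$ be the centre-valued trace. By exhaustion and
finiteness it suffices, given projections $P$ and $R\in\A$ with
non-orthogonal central supports, to find a nonzero $R_0\le R$ in $\A$
with $R_0\precsim P$. Cut $R$ by a central projection on which
$T(P)\ge2^{-n}$, with $n$ so large that the result is nonzero. If $\A$
contains a nonzero abelian projection under $R$, that projection will
do. Otherwise each nonzero $R'\le R$ in $\A$ has a subprojection in
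$\A$ that is not central in the corner cut out by $R'$. By comparison
it then has a nonzero one of trace at most $T(R')/2$. Repeat this $n$
times.} A subscript $m$ will denote $m\times m$ matrices, with
$\xi_m=\xi\otimes1$ and $\omega_m=\omega\otimes\Tr$. The centralizer
of $\xi_m$ is $\Q_m$.

\paragraph{Ladders.}
Chains compare events of equal amplitude. For unequal amplitudes I use
an operator version of Hardy's ladder \cite{Hardy}, applied both to
the selection and to its remainder.

\begin{lemma}\label{ladder}
Let $v\in\N_m$ be a partial isometry such that $P=v^*v$ and $P'=vv^*$
lie in $\Q_m$, and $v^*\xi_mv$ commutes with $\xi_m$. Then
\[
 \omega_m(cP)-\omega_m(cP')\le\tr(v\xi_m^2v^*-\xi_m^2P')_+ .
\]
\end{lemma}

\begin{proof}
Write $v^*\xi_mv=k\xi_m$, where $k$ is positive, affiliated with
$P\Q_mP$, and nonsingular on $P$. The right side is
$\omega_m((1-k^2)_+P)$. The operator $vkv^*$ is the ratio of the
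commuting vectors $\xi_mP'$ and $v\xi_mv^*$, so it too is affiliated
with $\Q_m$.

First reduce to $m=1$. Repeated use of Kadison's result partitions the
unit of $\Q_m$ into projections $D_1,\dots,D_m$ that commute with $P$
and $k$ and are each equivalent to $s\otimes e_{11}$. Each $vD_i$
satisfies the hypothesis, and both sides of the inequality are
additive over these pieces. Split each piece again in the same way at
its final projection. The initial and final projections of every piece
are now subequivalent to $s\otimes e_{11}$. Multiplication by partial
isometries of $\Q_m$ moves the piece into that corner and changes
neither side.

So let $m=1$. Since $c$ commutes with $\xi P'$ and $vkv^*$, the
operator $c'=v^*cv$ commutes with $\xi$ and $k$. Thus $cP$, $c'$, and
$k$ generate an abelian von Neumann algebra $\A\subseteq P\Q P$. For a
projection $R\in\A$, the projection $R'=vRv^*$ is in $\Q$, and
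\[
 f(R)=\omega(cR),\qquad f(R')=\omega(c'k^2R),\qquad
 \omega(R')=\omega(k^2R).
\]
It suffices to prove, on the spectrum of $\A$, that
\begin{equation}\label{pointwise}
 c-c'k^2\le(1-k^2)_+ .
\end{equation}
This is clear where $c=c'$. That includes the part $R$ where $k=1$,
since there $vR\in\Q$. The rest is covered by countably many
projections $R$ on which $k$ and $k^{-1}$ are bounded, either $k>1$ or
$k<1$ throughout, and some constant lies strictly between $c$ and
$c'$. For such an $R$, the projections $R$ and $R'$ lie under disjoint
spectral projections of $c$, so they are orthogonal.

Suppose $k>1$ on $R$. For positive $t\in\A R$ put
\[
 w_t=(R+vt)(1+t^2)^{-1/2},\qquad
 \bar w_t=(vR-t)(1+t^2)^{-1/2},\qquad E_t=w_tw_t^* .
\]
The partial isometries $w_t$ and $\bar w_t$ have initial projection
$R$, and orthogonal final projections with sum $R+R'$. Since
$(R+tv^*)\xi(vR-t')=(tk-t')\xi$,
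\[
 \|E_t\xi E_{t'}^\perp\|^2=\|w_t^*\xi\bar w_{t'}\|^2
 =\omega\Big(\frac{(tk-t')^2}{(1+t^2)(1+t'^2)}\Big).
\]
Apply (\ref{basic}) along the sequence
$R,\,E_{\eps R},\,E_{\eps kR},\dots,E_{\eps k^nR},\,R'$, alternating
between Alice and Bob. Every step but the first and the last
contributes zero. As $f=g$ on $R'$, we get
\[
 f(R)-f(R')\le\eps^2+\omega\big((1+\eps^2k^{2n})^{-1}R\big).
\]
Let $n\to\infty$ and then $\eps\to0$, to obtain $f(R)\le f(R')$. The
same holds for every subprojection of $R$ in $\A$, so $c\le c'k^2$ on
$R$.

If $k<1$ on $R$, apply this argument to $v^*$ and to the remainder
selection, whose marginal is $\omega-f$. It gives $(1-c')k^2\le1-c$ on
$R$. In both cases (\ref{pointwise}) holds.
\end{proof}

\paragraph{Alignment.}
The next lemma supplies the partial isometries for
Lemma~\ref{ladder}. For matrices it is the familiar procedure of
matching eigenvalues in decreasing order.

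\begin{lemma}\label{align}
For positive $\alpha,\beta\in L^2(\N_m)$, some unitary $u\in\N_m$
minimizes $\|u\alpha u^*-\beta\|$. For this $u$, the vectors
$u\alpha u^*$ and $\beta$ commute, and
\[
 \tr(u\alpha^2u^*-\beta^2)_+\le\tr(w\alpha^2w^*-\beta^2)_+
 \quad\text{for every unitary }w\in\N_m .
\]
\end{lemma}

\begin{proof}
Since $\N_m$ is the ultrapower of $\M_m$, I drop the subscript.
Represent $\alpha$ and $\beta$ by sequences, and choose unitaries
$u_n$ within $1/n$ of optimal for the $n$th terms. Then $u=(u_n)$ does
at least as well as any $e^{ix}$ with $x\in\N_0$ self-adjoint. These
are $^*$-strongly dense among the unitaries of $\N$, so $u$ is
optimal.

Put $\eta_1=u\alpha u^*$ and $\eta_2=\beta$. For self-adjoint
$x\in\N$, the function $\tr(e^{itx}\eta_1e^{-itx}\eta_2)$ is maximal
at $t=0$. Its first derivative gives $\tr(x[\eta_1,\eta_2])=0$. So
$\eta_1$ and $\eta_2$ commute, and being measurable they have
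commuting spectral projections. The second derivative gives
\begin{equation}\label{second}
 \langle[x,\eta_1],[x,\eta_2]\rangle\ge0 .
\end{equation}

I claim that $p=\ind(\eta_1>1\ge\eta_2)$ and
$p'=\ind(\eta_2>1\ge\eta_1)$ have orthogonal central supports in the
core of $\N$. To prove this, we may pass to the corner in which
$\gamma=\eta_1+\eta_2$ has full support. Write $\eta_1=a\gamma$ and
$\eta_2=(1-a)\gamma$, with $a\in\N$ commuting with $\gamma$. The
operators $y\gamma^{it}$, with $y\in\N$, span a weakly dense
subalgebra of the core. If the claim fails, there is therefore a
$y_0\in\N$ with $Y=py_0p'\neq0$.

As $\tau(p)<\infty$, $Y$ is a vector in $L^2(\widetilde\N,\tau)$.
Consider three commuting operators on this space: left multiplication
by $a$, right multiplication by $a$, and the generator of conjugation
by $\gamma^{it}$. Denote their spectral variables by $a_1,a_2,d$, so
that $e^d$ is the ratio of the left and right values of $\gamma$. By
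the definitions of $p$ and $p'$, the joint spectral measure of $Y$ is
carried by the open set where $a_1>\frac12>a_2$ and
\[
 \Theta(a_1,a_2,d):=(a_2-a_1e^d)\big(1-a_2-(1-a_1)e^d\big)<0 .
\]
Choose intervals $I_1,I_2$ and a smooth compactly supported function
$\chi(d)=\int\check\chi(t)e^{itd}dt$ such that
$I_1\times I_2\times\operatorname{supp}\chi$ lies in this set and
$\ind_{I_1}(a_1)\ind_{I_2}(a_2)\chi(d)$ does not annihilate $Y$. Put
\[
 y=\int\check\chi(t)\,\gamma^{it}\,\ind_{I_1}(a)\,y_0\,
 \ind_{I_2}(a)\,\gamma^{-it}\,dt\in\N .
\]
Then $pyp'\ne0$, so $y\gamma$ is a nonzero vector of $L^2(\N)$. The
same three operators are defined on $L^2(\N)$, and the joint spectral
measure $\nu$ of $y\gamma$ is carried by
$I_1\times I_2\times\operatorname{supp}\chi$. Here $e^d$ is the square
root of the modular operator of $\gamma$, which takes $y\gamma$ to
$\gamma y$. Hence
\[
 \langle[y,\eta_1],[y,\eta_2]\rangle=\int\Theta\,d\nu<0 .
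\]
Since $I_1$ and $I_2$ are disjoint, the vectors $[y,\eta_i]$ are
orthogonal to the vectors $[y^*,\eta_j]=-[y,\eta_j]^*$. For $x=y+y^*$
the left side of (\ref{second}) is thus $2\int\Theta\,d\nu<0$. This
contradiction proves the claim.

Let $z_0$ be a central projection of the core with $p\le z_0$ and
$p'\le z_0^\perp$. By property (i) of $n(\cdot)$, both
$\widehat\varphi(z_0)$ and $\widehat\varphi(z_0^\perp)$ are monotone
in $\varphi$, and their sum is $\varphi(1)$. Comparing $\varphi$ and
$\varphi'$ with their common upper bound
$\varphi'+(\varphi-\varphi')_+$, we find
\[
 \widehat\varphi(z_0)-\widehat{\varphi'}(z_0)
 \le\|(\varphi-\varphi')_+\| .
\]
Take the functionals with densities $w\alpha^2w^*$ and $\beta^2$. The
left side is independent of $w$, and equals
$\tau(z_0(p-p'))=\tau(p)$. Finally, with $B=\ind(\eta_1>\eta_2)\in\N$,
\[
 \tau(p)=\tau\big(B\,[\ind(\eta_1>1)-\ind(\eta_2>1)]\big)
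 =\tr\big(B(\eta_1^2-\eta_2^2)\big)=\tr(\eta_1^2-\eta_2^2)_+ .\qedhere
\]
\end{proof}

\paragraph{Completion of the proof.}
Let $E\in\M$ be a projection, and put $\eps_E=\|[E,\xi]\|\le1$. For
every projection $F$ we have $\tr((E-F)\xi(E-F)\xi)\ge0$, which is
equivalent to
$2\|E\xi-\xi F\|^2\ge\|[E,\xi]\|^2+\|[F,\xi]\|^2$. So
$\eps_E^2\le2\delta(E)$. The vector
$\xi_E=E\xi E+E^\perp\xi E^\perp$ commutes with $E$, and
$\|\xi_E-\xi\|=\eps_E$. Let $\mu_E$ be the functional on $\M$ with
density $(E\xi E)^2$.

First I replace $E$ by a projection of $\Q$. By Lemma~\ref{align}
there is a unitary $u_E\in\N$ such that $\eta=u_E\xi_Eu_E^*$ commutes
with $\xi$ and $\|\eta-\xi\|\le\eps_E$. Let $r$ be the support of
$\eta$. The centralizer of $\eta$ contains $u_EEu_E^*r$ and the
spectral projections of the ratio $\xi r/\eta$. By Kadison's result,
we may multiply $u_E$ on the left by a unitary commuting with $\eta$
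so that $u_EEu_E^*r$ commutes with this ratio, and hence with $\xi$.
Then $P_E=u_EEu_E^*rs$ is a projection in $\Q$, and
\[
 \|[u_E,\xi]\|\le2\eps_E,\qquad
 \|u_EEu_E^*\xi-\xi P_E\|\le\|r^\perp(\xi-\eta)\|\le\eps_E ,
\]
\[
 \|P_E\xi-u_E(E\xi E)u_E^*\|=\|u_EEu_E^*r(\xi-\eta)\|\le\eps_E .
\]
By Lemma~\ref{chain}, (\ref{basic}), and H\"older's inequality,
\begin{equation}\label{replace}
 |f(E)-f(P_E)|\le C\ell(\eps_E),\qquad
 \|P_E\xi^2-u_E(E\xi E)^2u_E^*\|_1\le2\eps_E .
\end{equation}

Next take two lists $E_1,\dots,E_m$ and $E'_1,\dots,E'_m$ of
projections in $\M$, with repetitions and zeros allowed. Let
$P,P'\in\Q_m$ be the diagonal matrices with entries $P_{E_i}$ and
$P_{E'_i}$. Apply Lemma~\ref{align} to $\alpha=P\xi_m$ and
$\beta=P'\xi_m$. Since $u\alpha u^*$ and $\beta$ commute, and have
supports $uPu^*$ and $P'$, the operator $v=P'uP$ is a partial isometry
satisfying the hypothesis of Lemma~\ref{ladder}. Therefore
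\begin{align*}
 \omega_m(cP)-\omega_m(cP')
 &\le\omega_m(P-v^*v)+\tr(v\xi_m^2v^*-\xi_m^2vv^*)_+\\
 &=\tr(u\alpha^2u^*-\beta^2)_+ .
\end{align*}
By Lemma~\ref{align}, the bound remains true if $u$ is replaced by
$(\bigoplus u_{E'_i})\,w\,(\bigoplus u_{E_i})^*$, for any unitary
$w\in\M_m$. Put $\mu=\bigoplus\mu_{E_i}$ and
$\mu'=\bigoplus\mu_{E'_i}$. Then (\ref{trace}) and (\ref{replace})
give
\[
 \sum_i\big[f(E_i)-f(E'_i)\big]\le\|(w\mu w^*-\mu')_+\|
 +C\sum_i\big[\ell(\eps_{E_i})+\ell(\eps_{E'_i})\big].
\]
The core of $\M_m$ has centre $\Z$, and
$\widehat\mu=\sum_i\widehat\mu_{E_i}$. Take the infimum over $w$,
using (\ref{HS}) and the identity
$2\|\varphi_+\|=\|\varphi\|+\varphi(1)$ for self-adjoint functionals.
The result is
\begin{equation}\label{lists}
\begin{split}
 \sum_i\big[f(E_i)-f(E'_i)\big]\le{}&
 \sup_{0\le z\le1}\sum_i
 \big[\widehat\mu_{E_i}(z)-\widehat\mu_{E'_i}(z)\big]\\
 &+C\sum_i\big[\ell(\eps_{E_i})+\ell(\eps_{E'_i})\big].
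\end{split}
\end{equation}

It follows that a single $z\in\Z$ with $0\le z\le1$ satisfies
\begin{equation}\label{single}
 |f(E)-\widehat\mu_E(z)|\le C\ell(\eps_E)
 \qquad\text{for all projections }E\in\M .
\end{equation}
By weak$^*$ compactness it is enough to treat finitely many $E$. The
vectors $(\widehat\mu_E(z))_E$ then form a compact convex set, and
(\ref{single}) asks that it meet a certain closed box. If it did not,
a linear functional would strictly separate them. We could take its
coefficients rational, and hence integral. List each $E$ with the
multiplicity given by its coefficient, in the first or second list
according to sign, and pad with zeros. This would contradict
(\ref{lists}).

It remains to compare $\widehat\mu_E(z)$ with $\omega_z(E)$. Apply
part (a), with this same $z$, to the algebra $\M_2$ and the vector
$\xi\oplus\xi_E$. The resulting selection gives the weight
$\omega_z(E)$ to $E\oplus0$, and the weight $\widehat\mu_E(z)$ to
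$0\oplus E$. The unitary that exchanges the summands has commutator of
norm $\sqrt2\,\eps_E$ with this vector. By Lemma~\ref{chain},
$|\omega_z(E)-\widehat\mu_E(z)|\le C\ell(\eps_E)$. Together with
(\ref{single}) and $\eps_E^2\le2\delta(E)$, this proves (b).\qed

\paragraph{The size of the error.}
The square root in (b) cannot be improved. Take two qubits in the
state $\sqrt p\,|00\rangle+\sqrt{1-p}\,|11\rangle$, with
$K=2\sqrt{p(1-p)}\ge3/5$. Rank-one projections with Bloch vectors $a$
and $b$ (Bob's transposed) disagree with probability
\[
 \tfrac14|a-b|^2+\tfrac12(1-K)(a_1b_1+a_2b_2)
 \ge\tfrac18\big[(1+K)(a_1-b_1)^2+(1-K)(a_1+b_1)^2\big].
\]
Put $H(a)=\frac14\sqrt{1-K^2}\,a_1|a_1|$. The right side is at least
$|H(a)-H(b)|$. If $a_1b_1\ge0$ this is the arithmetic-geometric mean
inequality, and otherwise it follows from $1+K\ge2\sqrt{1-K^2}$. Put
$H=0$ on the projections $0$ and $1$. The same bound on differences of
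$H$ holds for these, since
$|H(a)|\le\frac14(1-a_3^2)\le\frac12(1-|a_3|)$. So the marginals
$f=g=\frac12(\omega+H)$ satisfy (\ref{basic}), and the network
argument makes them the marginals of a selection. For the projection
$E$ with $a=(1,0,0)$ we have $\delta=\delta(E)=(1-K)/2$ and
$f(E)-f(E^\perp)=\frac12\sqrt{\delta(1-\delta)}$. But
$\omega_z(E)=\omega_z(E^\perp)$ for every $z$, by (\ref{layers}).
Letting $K\to1$ shows that the error in (b) is optimal up to the
logarithm.

\section{Excess Empirical Content}

The theorem turns the question of excess content into a calculation.
Suppose a predictor announces `yes' or `no' for a recorded event $E$,
on the basis of any variable that does not permit signalling. The runs
on which the announcement is `yes' form a selection, and the
probability of success is $f(E)+\omega(E^\perp)-f(E^\perp)$. Write
$\omega^E=\omega(E\,\cdot\,E)$. A recorded event commutes with the
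density of $\omega$, so $\omega_z(E)=\widehat{\omega^E}(z)$.
Maximizing over $z$, we find that \emph{the optimal probability of
success is exactly}
\begin{equation}\label{guess}
 p_{\mathrm{guess}}(E)=\tfrac12+\tfrac12
 \big\|\widehat{\omega^E}-\widehat{\omega^{E^\perp}}\big\| .
\end{equation}
By (\ref{HS}), this has the form of Helstrom's formula for
discriminating the two branches of the state, after a unitary has been
applied to make them as alike as possible.

Consider first ordinary quantum mechanics on a tensor product of
Hilbert spaces. Let $p_1\ge p_2\ge\cdots$ and $p'_1\ge p'_2\ge\cdots$
be the squared Schmidt coefficients of $E\psi$ and $E^\perp\psi$,
padded with zeros. By (\ref{layers}), the norm in (\ref{guess}) is
$\int_0^\infty|\#\{i:p_i>r\}-\#\{i:p'_i>r\}|\,dr$, and so
\[
 p_{\mathrm{guess}}(E)=\tfrac12+\tfrac12\sum_i|p_i-p'_i| .
\]
Take the state
$\frac1{\sqrt2}|00\rangle+\frac12|11\rangle+\frac12|22\rangle$ and the
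event $E=|0\rangle\langle0|$. Quantum mechanics makes this a fair
coin, but $p_{\mathrm{guess}}=3/4$. Now give Alice and Bob any number
of additional singlets, and demand no signalling for all measurements
on the enlarged systems. Both lists are subdivided in the same way,
and the answer is still $3/4$.

More generally, let them share any pure ancilla of $m$ qubits on each
side. Let its squared Schmidt coefficients be $r_1\ge r_2\ge\cdots$,
and let $S_k$ be the sum of the first $2^k$ of them. The two lists are
now $(r_1/2,r_2/2,\dots)$ and $(r_1/4,r_1/4,r_2/4,r_2/4,\dots)$. Their
totals are equal, so their distance is at least twice the difference
of any two corresponding partial sums. It is therefore at least
$S_0/2$, and at least $S_k-S_{k-1}$ for $1\le k\le m$. Since $S_m=1$,
\[
 p_{\mathrm{guess}}(E)\ge\frac12+\frac1{2m+4}.
\]
Equality holds when $r_1=2/(m+2)$ and $r_i=2^{1-k}/(m+2)$ for
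$2^{k-1}<i\le2^k$, since the lists then differ only in the first place
and beyond place $2^m$. So the unbounded ancillas in the
Colbeck-Renner argument cannot be replaced by a finite one, or by
maximally entangled ones of any size.

Now suppose that $\M$ is a factor of type III$_1$. Then $z$ is a
number, and taking $E=1$ shows that it is the total weight of the
selection. Given any decomposition $\int p_\lambda\,d\pi(\lambda)$
into no-signalling probabilities, apply (b) to the set where
$p_\lambda(E)>\omega(E)$ and to its complement. The result is
\begin{equation}\label{three}
 \int|p_\lambda(E)-\omega(E)|\,d\pi(\lambda)
 \le C\,\ell\big(\sqrt{\delta(E)}\big).
\end{equation}
This holds in every vector state. It needs no ancilla, no assumption
about dynamics, and no relation between the hidden variables of
different quantum states. Under the usual assumptions of relativistic
quantum field theory, the algebra of a wedge-shaped region is a factor
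of this type, and its commutant is the algebra of the opposite wedge
(see \cite{BW} and the discussion in \cite{vLSWW}). Here, then, Bub's
conclusion holds for recorded events, and follows from the first CBH
constraint alone.

No other algebra has this property. Precisely: \emph{for
$\M\neq\mathbb{C}$ in standard form, $f$ is proportional to $\omega$
on recorded events, for every unit vector and every selection, if and
only if $\M$ is a factor of type} III$_1$. If $\M$ is not a factor,
take a faithful state and let $z=E$ be a nontrivial central
projection. If $\M$ is a semifinite factor, take a density $rE+r'E'$,
with $E,E'$ orthogonal nonzero finite projections and $r>r'>0$. By
(\ref{layers}), the indicator function of $(r',r)$ gives a selection
in which $E$ is certain. If $\M$ is of type III$_\lambda$, all its
nonzero projections are equivalent. So, as $\psi$ and $E$ vary subject
to $\delta(E)=0$ and $\omega(E)=\frac12$, the functionals $2\omega^E$
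and $2\omega^{E^\perp}$ range over all pairs of normal states, up to
conjugation by isometries, which does not affect (\ref{guess}).
Connes, Haagerup, and St\o rmer \cite{CHS} showed that the supremum of
(\ref{HS}) over such pairs is $2(1-\sqrt\lambda)/(1+\sqrt\lambda)$.
Hence, for recorded events that quantum theory makes a fair coin,
\[
 \sup p_{\mathrm{guess}}=\frac1{1+\sqrt\lambda}
 \qquad(0\le\lambda\le1),
\]
and this is $\frac12$ only when $\lambda=1$.

I close with the limits of these claims. The selections in (a) are
constructed for one pair of systems in one state. I have not embedded
them in a dynamical theory, or in a theory obeying the other two CBH
constraints. They show what no signalling permits, and they contradict
neither the CBH theorem nor the Colbeck-Renner theorem. The
characterization concerns a pure joint state, with Bob able to measure
in the whole commutant, and it classifies single subensembles by their
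one-sided statistics. It does not determine $f$ on events that are far
from being recorded, and I do not know whether the logarithm in (b) is
needed. Finally, (\ref{three}) does not show that there are no hidden
variables. It shows that, in quantum field theory, a variable that
improved on the quantum probabilities of recorded events would enable
anyone who had access to it to signal.

\begin{thebibliography}{99}

\bibitem{AH} H. Ando and U. Haagerup, `Ultraproducts of von Neumann
algebras,' \emph{J. Funct. Anal.} \textbf{266}, 6842--6913 (2014).
Numbering as in arXiv:1212.5457.

\bibitem{BKP} J. Barrett, A. Kent, and S. Pironio, `Maximally nonlocal
and monogamous quantum correlations,' \emph{Phys. Rev. Lett.}
\textbf{97}, 170409 (2006).

\bibitem{BW} J. Bisognano and E. Wichmann, `On the duality condition
for a Hermitian scalar field,' \emph{J. Math. Phys.} \textbf{16},
985--1007 (1975).

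\bibitem{Hardy} D. Boschi, S. Branca, F. De Martini, and L. Hardy,
`Ladder proof of nonlocality without inequalities: theoretical and
experimental results,' \emph{Phys. Rev. Lett.} \textbf{79}, 2755
(1997).

\bibitem{BC} S. Braunstein and C. Caves, `Wringing out better Bell
inequalities,' \emph{Ann. Phys.} \textbf{202}, 22--56 (1990).

\bibitem{Bub} J. Bub, `Quantum mechanics is about quantum
information,' \emph{Found. Phys.} \textbf{35}, 541--560 (2005).

\bibitem{CBH} R. Clifton, J. Bub, and H. Halvorson, `Characterizing
quantum theory in terms of information-theoretic constraints,'
\emph{Found. Phys.} \textbf{33}, 1561--1591 (2003).

\bibitem{CR1} R. Colbeck and R. Renner, `No extension of quantum
theory can have improved predictive power,' \emph{Nature Commun.}
\textbf{2}, 411 (2011).

\bibitem{CR2} R. Colbeck and R. Renner, `The completeness of quantum
theory for predicting measurement outcomes,' arXiv:1208.4123.

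\bibitem{CHS} A. Connes, U. Haagerup, and E. St\o rmer, `Diameters of
state spaces of type III factors,' in \emph{Lecture Notes in
Mathematics} \textbf{1132}, 91--116 (Springer, 1985).

\bibitem{vDH} W. van Dam and P. Hayden, `Universal entanglement
transformations without communication,' \emph{Phys. Rev. A}
\textbf{67}, 060302 (2003).

\bibitem{DSG} F. Del Santo and N. Gisin, `Quantum foundations beyond
Bell's theorem: a topical review,' arXiv:2610.37854.

\bibitem{GR} G. C. Ghirardi and R. Romano, `Ontological models
predictively inequivalent to quantum theory,' \emph{Phys. Rev. Lett.}
\textbf{110}, 170404 (2013).

\bibitem{HS} U. Haagerup and E. St\o rmer, `Equivalence of normal
states on von Neumann algebras and the flow of weights,' \emph{Adv.
Math.} \textbf{83}, 180--262 (1990).

\bibitem{Hermens} R. Hermens, `Completely real? A critical note on the
claims by Colbeck and Renner,' arXiv:2008.01444.

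\bibitem{Kadison} R. V. Kadison, `Diagonalizing matrices,' \emph{Amer.
J. Math.} \textbf{106}, 1451--1468 (1984).

\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of
the Theory of Operator Algebras}, Vol.~II (Academic Press, 1986).

\bibitem{Landsman} K. Landsman, `On the Colbeck-Renner theorem,'
\emph{J. Math. Phys.} \textbf{56}, 122103 (2015).

\bibitem{Leegwater} G. Leegwater, `An impossibility theorem for
parameter independent hidden variable theories,' \emph{Stud. Hist.
Phil. Mod. Phys.} \textbf{54}, 18--34 (2016).

\bibitem{vLSWW} L. van Luijk, A. Stottmeister, R. F. Werner, and
H. Wilming, `Embezzlement of entanglement, quantum fields, and the
classification of von Neumann algebras,' arXiv:2401.07299.

\bibitem{MdlS} A. Marrakchi and M. de la Salle, `Almost synchronous
correlations and Tomita-Takesaki theory,' arXiv:2307.08129.

\bibitem{PBG} S. Portmann, C. Branciard, and N. Gisin, `Local content
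of all pure two-qubit states,' \emph{Phys. Rev. A} \textbf{86}, 012104
(2012).

\bibitem{Raynaud} Y. Raynaud, `On ultrapowers of non commutative $L_p$
spaces,' \emph{J. Operator Theory} \textbf{48}, 41--68 (2002).

\bibitem{Renner} M. J. Renner, E. P. Lobo, A. Konderak, R. Augusiak,
and A. Ac\'{\i}n, `All pure entangled states can lead to fully
nonlocal correlations,' arXiv:2604.26605.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of Operator Algebras II}
(Springer, 2003).

\bibitem{Terp} M. Terp, \emph{$L^p$ Spaces Associated with von Neumann
Algebras} (Notes, University of Copenhagen, 1981).

\bibitem{Valentini} A. Valentini, `Signal-locality in hidden-variables
theories,' \emph{Phys. Lett. A} \textbf{297}, 273--278 (2002).

\bibitem{Vidick} T. Vidick, `Almost synchronous quantum correlations,'
\emph{J. Math. Phys.} \textbf{63}, 022201 (2022).

\end{thebibliography}

\end{document}
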